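\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\fl}{fl}

\begin{document}

\title{Poincar\'{e} series and monodromy of quasihomogeneous smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ebeling's relation between the Poincar\'{e} series and the monodromy, known for hypersurfaces and complete intersections, is extended to all quasihomogeneous smoothings in all dimensions. The Poincar\'{e} series is replaced by a determinant of Poincar\'{e} series attached to a commutative or noncommutative resolution of the total space. For normal surfaces we prove that the original relation holds only in the hypersurface case. For Gorenstein surfaces we give two arithmetic conditions under which the ordinary Poincar\'{e} series still determines the monodromy, and we show that neither can be omitted.
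\end{abstract}

\section*{Introduction}

W.~Ebeling \cite[Theorem~1]{E} found that the monodromy of a quasihomogeneous isolated hypersurface singularity in $\CC^3$ can be read off from the Poincar\'{e} series $p_A(t)$ of its coordinate algebra $A$. If $g;\alpha_1,\ldots,\alpha_r$ are the orbit invariants and
$$\psi_A(t):=(1-t)^{2-r}\prod_{i=1}^r(1-t^{\alpha_i}),$$
then $p_A(t)\psi_A(t)/(1-t)^{2g}$ and the characteristic polynomial of the monodromy are dual in the sense of K.~Saito \cite{Sa}.

Ebeling and S.~M.~Gusein-Zade extended this relation to hypersurfaces of any dimension \cite{EG1}, to complete intersections \cite{EG2}, and to polynomials with an abelian symmetry group \cite{EG3}. In all these results the singularity is cut out of an affine space by a regular sequence, and the proofs use the resulting product formula for $p_A(t)$. The lack of an explanation of the relation is pointed out in \cite{Stevens,EG3}.

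In this paper the ambient space may be singular, so that the singularity need not be a complete intersection. We show that the relation persists if $p_A(t)$ is replaced by a determinant of Poincar\'{e} series. One can take the determinant from any graded algebra of finite global dimension which is finite over the ambient space (Theorem~\ref{alg}). This covers, for example, hypersurfaces in toric and in quotient singularities, and it accounts for the correction factors in \cite[Theorem~3]{E}. One can also take it from the equivariant $K$-theory of a resolution, and this works for every quasihomogeneous smoothing (Theorem~\ref{res}). Ebeling's theorem is the case of a $1\times1$ matrix.

We then return to surfaces and ask what can be done with $p_A(t)$ alone. We prove the converse of Ebeling's theorem: his relation holds only if the total space of the smoothing is smooth (Theorem~\ref{conv}). For Gorenstein singularities there is a different formula for the monodromy, valid under two arithmetic conditions (Theorem~\ref{gor}). If either condition is dropped, then $p_A(t)$ no longer determines the monodromy.

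Theorem~\ref{alg} rests on a product formula for the determinant, taken over the $\CC^\ast$-orbits of simple modules (Proposition~\ref{euler}). For quiver algebras of toric Calabi--Yau threefolds, factorizations of this determinant appear in the physics literature \cite{EST,AAM}. Our proof combines two known ideas. One is the description of the $K$-theory of a noncommutative projective scheme by the inverse Poincar\'{e} series \cite{MS,Ta}. The other is the stratification of an algebra by Azumaya algebras \cite{KNS}.

\section{Main results} \label{MR}

Let $B=\bigoplus_{k\geq0}B_k$ be a finitely generated commutative graded algebra with $B_0=\CC$. Put $Y=\Spec B$ and $S=\Proj B$, and let $x\in Y$ be the vertex. Fix a non-zero-divisor $f\in B_d$, $d>0$, and put
$$A=B/fB,\qquad X=\Spec A,\qquad F=f^{-1}(1).$$
If $F$ is smooth, we call $f$ a {\em quasihomogeneous smoothing} of $(X,x)$ of degree $d$. Let $\mu_m\subset\CC^\ast$ be the subgroup of order $m$. The monodromy $h:F\to F$ is the action of $\exp(2\pi\sqrt{-1}/d)\in\mu_d$, and its zeta function is
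$$\zeta_f(t)=\prod_i\det(1-th_\ast\,|\,H_i(F,\QQ))^{(-1)^i}.$$
For a graded module $N$ we write $p_N(t)=\sum_k\dim N_k\,t^k$. The Saito dual is always taken with respect to $d$:
$$\Bigl(\prod_{m|d}(1-t^m)^{s_m}\Bigr)^\ast=\prod_{m|d}(1-t^{d/m})^{-s_m}.$$

For a variety $V$ with a $\CC^\ast$-action, let $V_m$ be the set of points with isotropy group $\mu_m$. As in \cite{EG2} we put
$$\Or_V(t):=\prod_{m\geq1}(1-t^m)^{\chi(V_m/\CC^\ast)},$$
where $\chi$ is the additive Euler characteristic. The exponent of $1-t^k$ in $\zeta_f$ is the Euler characteristic of the set of $h$-orbits of length $k$. These orbits correspond to the $\CC^\ast$-orbits in $Y\setminus X$ with isotropy group $\mu_{d/k}$. Hence
\begin{equation}\label{basic}
\zeta_f^\ast=\Or_X/\Or_Y,\qquad (1-t)^\ast=(1-t^d)^{-1}.
\end{equation}
This observation is due to Ebeling and Gusein-Zade \cite{EG2,EG3}.

Now let $\Lambda$ be a $\ZZ$-graded $B$-algebra, not necessarily commutative, which is finitely generated as a $B$-module. We regard the simple (ungraded) $\Lambda$-modules as the points of $\Lambda$. Each of them is supported at a point of $Y$, there are finitely many over each point, and $\CC^\ast$ permutes their isomorphism classes. For $y\in S$ let $s_m(y)$ be the number of $\CC^\ast$-orbits of simple modules over $y$ with isotropy group $\mu_m$. The functions $s_m$ are constructible and almost all zero (Proposition~\ref{strat}). We define
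$$\Or_\Lambda(t):=\prod_{m\geq1}(1-t^m)^{\int_Ss_m\,d\chi},\qquad
\zeta_{f,\Lambda}(t):=\prod_{k|d}(1-t^k)^{\int_{S\setminus\{f=0\}}s_{d/k}\,d\chi}.$$
The second exponent is the Euler characteristic of the set of $h$-orbits of length $k$ of simple $\Lambda/(f-1)\Lambda$-modules. If there is exactly one simple module over each point of $Y\setminus\{x\}$, then
$$\zeta_{f,\Lambda}=\zeta_f,\qquad \Or_{\Lambda/f\Lambda}=\Or_X.$$

Let $Q_1,\ldots,Q_n$ be the indecomposable graded projective $\Lambda$-modules, up to isomorphism and shift. We put
$$P_\Lambda(t):=\bigl(p_{\Hom_\Lambda(Q_i,Q_j)}(t)\bigr)_{1\leq i,j\leq n}.$$
To {\em normalize} a non-zero Laurent series means to divide it by its term of lowest order. Let $\Delta_\Lambda(t)$ be the normalized determinant of $P_\Lambda(t)$. For example, $\Delta_A=p_A$.

\begin{theorem} \label{alg}
Suppose that $\Lambda$ has finite global dimension and that $f$ is a non-zero-divisor on $\Lambda$. Then
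$$\bigl(\Delta_{\Lambda/f\Lambda}(t)\,\Or_{\Lambda/f\Lambda}(t)\bigr)^\ast=\frac{\zeta_{f,\Lambda}(t)}{(1-t)^n}.$$
\end{theorem}

Nothing is assumed here about the singularities of $X$, $Y$, or $F$. Algebras $\Lambda=\End_B(M)$ of finite global dimension are known as noncommutative resolutions of $Y$. They exist, for instance, for quotient singularities, normal toric singularities, and generic determinantal singularities \cite{SV,FMS}.

Suppose that $f$ is a smoothing of a normal surface singularity. In this case we always assume that $\CC^\ast$ acts effectively on $X$. Then $\Or_X=\psi_A/(1-t)^{2g}$. Since $b_1(F)=0$ by \cite{GS}, we have $\zeta_f=(1-t)\phi_f$, where
$$\phi_f(t):=\det(1-th_\ast\,|\,H_2(F,\QQ))$$
is, up to sign, the characteristic polynomial of the monodromy operator. Let $M\neq0$ be a finitely generated torsion-free graded module which is locally free outside $x$, and suppose that $\Lambda=\End_B(M)$ has finite global dimension. Then Theorem~\ref{alg} reads
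\begin{equation}\label{surf}
\left(\frac{\Delta_{\Lambda/f\Lambda}(t)\,\psi_A(t)}{(1-t)^{2g}}\right)^\ast=\frac{\phi_f(t)}{(1-t)^{n-1}}.
\end{equation}
For $Y=\CC^3$ and $M=B$ this is \cite[Theorem~1]{E}.

There are smoothings for which (\ref{surf}) fails for every choice of $M$ (Example~3). To treat all smoothings we also admit topological vector bundles. Let $f$ be any quasihomogeneous smoothing, of any dimension. Choose an equivariant projective resolution $\pi:Z\to Y$ which is an isomorphism over the smooth locus of $Y$, and put $X'=\pi^{-1}(X\setminus\{x\})$. If $(X,x)$ is an isolated singularity, then $\Or_{X'}=\Or_X$.

Let $K^i(Z)$, $i=0,1$, denote the $S^1$-equivariant topological $K$-groups of $Z$, without support condition, tensored with $\CC$. They are modules over $\CC[t^{\pm1}]$, where $t$ is the class of a line of degree $1$. The components $Z_\alpha$ of the fixed point set are compact. Denote their normal bundles by $N_\alpha$, and put
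$$p(a,b):=(1-t^d)\sum_\alpha\int_{Z_\alpha}\frac{\mathrm{ch}(a^\vee b)}{\mathrm{ch}(\lambda_{-1}N_\alpha^\vee)}\,\mathrm{td}(Z_\alpha)\in\CC(t),\qquad a,b\in K^i(Z).$$
If $a$ and $b$ are algebraic vector bundles, then by the holomorphic Lefschetz formula $p(a,b)$ is the alternating sum of the Poincar\'{e} series of the $A$-modules $H^j(\pi^{-1}(X),a^\vee\otimes b)$.

\begin{theorem} \label{res}
For every quasihomogeneous smoothing, the modules $K^0(Z)$ and $K^1(Z)$ are free of finite rank and $p$ is non-degenerate on them. Let $P^0$ and $P^1$ be the matrices of $p$ in any bases, and let $\Delta_Z(t)$ be the normalization of $\det P^0/\det P^1$. Then
$$\bigl(\Delta_Z(t)\,\Or_{X'}(t)\bigr)^\ast=\frac{\zeta_f(t)}{(1-t)^{\chi(Z)}}.$$
\end{theorem}

For $Z=Y=\CC^N$ we again have $\Delta_Z=p_A$. For surfaces, this is the only case in which the determinant can be replaced by $p_A$.

\begin{theorem} \label{conv}
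Let $f:Y\to\CC$ be a quasihomogeneous smoothing of a normal surface singularity. Then
$$\frac{p_A(t)\psi_A(t)}{(1-t)^{2g}}=\phi_f^\ast(t)$$
if and only if $Y\cong\CC^3$.
\end{theorem}

One may still ask for some other formula in terms of $p_A$. If $A$ is Gorenstein, let $R$ be its exponent, so that $\omega_A\cong A(R)$.

\begin{theorem} \label{gor}
Let $f$ be a quasihomogeneous smoothing of degree $d$ of a normal Gorenstein surface singularity. Assume that

{\rm (a)} $d$ is prime to $\alpha_1,\ldots,\alpha_r$, and

{\rm (b)} $d/(R,d)$ is prime to $R$.

\noindent Then $\phi_f(t)$ is determined by $p_A(t)$, the orbit invariants, and $d$, through the formulas {\rm (\ref{laufer})}, {\rm (\ref{sympl})}, and {\rm (\ref{nonsympl})} below. This is no longer true if one of the two conditions is omitted.
\end{theorem}

Theorems~\ref{alg}--\ref{gor} are proved in Sections~\ref{PM}--\ref{GO}, and the examples are collected in Section~\ref{EX}. We do not know whether Theorem~\ref{conv} extends to higher dimensions.

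\section{Algebras of finite global dimension} \label{PM}

The aim of this section is to prove Theorem~\ref{alg}. Let $\gr\Lambda$ be the category of finitely generated graded $\Lambda$-modules, let $\fl\Lambda$ be the subcategory of finite-dimensional ones, and put $\qgr\Lambda=\gr\Lambda/\fl\Lambda$. Let $\sigma$ be the shift $N\mapsto N(1)$. We compute the action of $\sigma$ on the $K$-theory of $\qgr\Lambda$ in two ways.

For a prime $\ell\geq5$ and an essentially small $\CC$-linear exact category $\mathcal C$, put
$$E_\ast(\mathcal C):=K_\ast(\mathcal C;\ZZ/\ell)[\beta^{-1}],$$
where $\beta\in K_2(\CC;\ZZ/\ell)$ is the Bott element. These groups are $2$-periodic, so there are just two $\FF_\ell$-vector spaces $E_0$ and $E_1$. We use the following facts.

(K1) The localization, d\'{e}vissage, and resolution theorems hold for $E_\ast$, and $E_\ast$ commutes with filtered unions. This follows from \cite{Q}, since inverting $\beta$ is exact.

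(K2) For a smooth affine complex variety $W$, the groups $E_\ast$ of the category of coherent sheaves are naturally isomorphic to the topological $K$-groups of $W$ with coefficients in $\ZZ/\ell$ \cite{Th}. For a point, $E_0=\FF_\ell$ and $E_1=0$.

(K3) The $K$-theory of finitely generated projective modules over a $\CC$-algebra, with coefficients in $\ZZ/\ell$, is unchanged when the algebra is divided by a nilpotent ideal \cite{W}.

\begin{proposition} \label{strat}
Let $\Lambda$ be any graded $B$-algebra which is finite over $B$. The functions $s_m$ are constructible and almost all zero. For all but finitely many $\ell$, the spaces $E_i(\qgr\Lambda)$ are finite-dimensional and
$$\frac{\det(1-t\sigma\,|\,E_0(\qgr\Lambda))}{\det(1-t\sigma\,|\,E_1(\qgr\Lambda))}=\Or_\Lambda(t)\quad\mbox{in }\FF_\ell(t).$$
\end{proposition}

\noindent{\em Proof.} We may assume that $S\neq\emptyset$. For a homogeneous $w\in B$ of positive degree, localization and d\'{e}vissage give a $\sigma$-equivariant exact hexagon
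$$\cdots\to E_i(\qgr\Lambda/w\Lambda)\to E_i(\qgr\Lambda)\to E_i(\gr\Lambda[w^{-1}])\to\cdots.$$
The quotient of determinants is multiplicative in such hexagons. By noetherian induction it is therefore enough to find $w$ with the following properties: $V=\{w\neq0\}\subset S$ is non-empty, the $s_m$ are constant on $V$ and almost all zero there, and the quotient of determinants for $\gr\Lambda[w^{-1}]$ is $\prod_m(1-t^m)^{s_m\chi(V)}$ for almost all $\ell$.

Choose a homogeneous $z\in B$ of degree $e>0$ such that $V=\{z\neq0\}\subset S$ is non-empty and irreducible. The group $\mu_e$ acts on $U=\Lambda/(z-1)\Lambda$, and the skew group algebra $\Gamma=U\rtimes\mu_e$ is finite over $\mathcal O(V)=B[z^{-1}]_0$. The functor $N\mapsto N/(z-1)N$ identifies $\gr\Lambda[z^{-1}]$ with the category of finitely generated $\ZZ/e$-graded $U$-modules, that is, of finitely generated $\Gamma$-modules. The shift becomes the twist by the automorphism $\theta$ of $\Gamma$ which fixes $U$ and multiplies each group element $\gamma$ by the scalar $\gamma^{-1}$.

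Let $\Gamma'$ be the quotient of $\Gamma$ by its largest nilpotent ideal. It is an algebra over the domain $\mathcal O(V_{\rm red})$. Its generic fibre is finite-dimensional and semiprime, hence semisimple. After shrinking $V$ to a principal open subset we may thus assume the following: $V_{\rm red}$ is smooth, the spectrum $W$ of the centre of $\Gamma'$ is finite and \'{e}tale over $V_{\rm red}$, and over each component of $W$ the algebra $\Gamma'$ is Azumaya and free. The new set $V$ is of the form $\{w\neq0\}$, and $\gr\Lambda[w^{-1}]$ is the module category of the localized algebra $\Gamma$.

By d\'{e}vissage we may replace $\Gamma$ by $\Gamma'$. Let $\Spec C$ be a component of $W$, and let $\Gamma''$ be the corresponding factor of $\Gamma'$, of rank $\nu$ over $C$. Since $\Gamma''\otimes_C(\Gamma'')^{\rm op}=\End_C(\Gamma'')$, the bimodule $\Gamma''\otimes_C\Gamma''$ is a sum of $\nu$ copies of $\Gamma''$. So both composites of extension and restriction of scalars induce multiplication by $\nu$ (cf.\ \cite{HM}). For $\ell$ prime to these ranks, extension of scalars and (K2) identify $E_\ast(\gr\Lambda[w^{-1}])$ with the topological $K$-theory of $W$ modulo $\ell$. This identification is compatible with $\theta$, which acts on $W$ as a deck transformation over $V$.

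The points of $W$ are the simple $\Gamma$-modules. A $\CC^\ast$-orbit of simple $\Lambda$-modules over $y\in V$ with isotropy group $\mu_m$ contains exactly one $\mu_e$-orbit of simple $U$-modules. Let $N$ belong to this orbit. Its stabilizer $\mu_m$ is cyclic, so $N$ has exactly $m$ extensions to $U\rtimes\mu_m$, and they differ by the characters of $\mu_m$. By Clifford theory the $m$ induced modules are distinct and are all the simple $\Gamma$-modules whose restriction to $U$ contains $N$. They are permuted cyclically by $\theta$. Hence $\theta$ has exactly $s_m(y)$ cycles of length $m$ on the fibre of $W$ over $y$. In particular, the $s_m$ are constant on $V$ and almost all zero there.

Finally, replace $V$ by a homotopy equivalent finite CW-complex and lift its cells to $W$. The cells above a given $j$-cell contribute the factor $\prod_m(1-t^m)^{(-1)^js_m}$ to the quotient of determinants. The product over all cells is the required expression. \hfill$\Box$

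\begin{proposition} \label{euler}
If $\Lambda$ has finite global dimension, then $\det P_\Lambda(t)\neq0$ and
$$\Delta_\Lambda(t)=\Or_\Lambda(t)^{-1}.$$
\end{proposition}

\noindent{\em Proof.} Let $L_i$ be the simple top of $Q_i$ in $\gr\Lambda$, and let $t$ act on Grothendieck groups as $\sigma^{-1}$. The classes $[L_i]$ form a $\ZZ[t^{\pm1}]$-basis of $K_0(\fl\Lambda)$. Since the global dimension is finite, the classes $[Q_i]$ form a basis of $K_0(\gr\Lambda)$. In the latter group write $[L_j]=\sum_iC_{ij}(t)[Q_i]$ with $C_{ij}\in\ZZ[t^{\pm1}]$. Applying $\Hom_\Lambda(Q_k,-)$ and taking Poincar\'{e} series gives $P_\Lambda C=I$.

For $\mathcal C=\fl\Lambda$ and for $\mathcal C=\gr\Lambda$, we claim that $E_1(\mathcal C)=0$ and that the natural map $K_0(\mathcal C)\otimes\FF_\ell\to E_0(\mathcal C)$ is bijective. In the first case d\'{e}vissage reduces this to the case of a point. In the second case the resolution theorem allows us to pass to the category of graded projectives. This category is the filtered union of the subcategories of sums of the modules $Q_i(k)$ with $|k|\leq k_0$. Each of these is the category of projective modules over a finite-dimensional $\CC$-algebra, so (K3) again reduces the claim to the case of a point.

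The localization sequence now shows that $E_1(\qgr\Lambda)$ and $E_0(\qgr\Lambda)$ are the kernel and the cokernel of $C$ on $\FF_\ell[t^{\pm1}]^n$. Suppose that $\ell$ does not divide the lowest coefficient of $\det C$. Then the kernel is zero, and the characteristic polynomial of $\sigma^{-1}$ on the cokernel equals $\det C$ up to a unit of $\FF_\ell[t^{\pm1}]$. So $\det(1-t\sigma\,|\,E_0(\qgr\Lambda))$ is the reduction of the normalization of $\det C$, that is, of $\Delta_\Lambda^{-1}$. By Proposition~\ref{strat}, the functions $\Delta_\Lambda^{-1}$ and $\Or_\Lambda$ agree modulo infinitely many primes. Hence they are equal. \hfill$\Box$

\addvspace{3mm}

\noindent{\em Proof of Theorem~\ref{alg}.} The indecomposable graded projective $\Lambda/f\Lambda$-modules are the shifts of the $Q_i/fQ_i$. Since $f$ is a non-zero-divisor, $P_{\Lambda/f\Lambda}=(1-t^d)P_\Lambda$. The definitions give $\zeta_{f,\Lambda}^\ast=\Or_{\Lambda/f\Lambda}/\Or_\Lambda$. By Proposition~\ref{euler},
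$$\Delta_{\Lambda/f\Lambda}\Or_{\Lambda/f\Lambda}=(1-t^d)^n\,\frac{\Or_{\Lambda/f\Lambda}}{\Or_\Lambda}=\left(\frac{\zeta_{f,\Lambda}}{(1-t)^n}\right)^\ast.$$
Since Saito duality is an involution, the theorem follows. \hfill$\Box$

\addvspace{3mm}

The same computation applies to a homogeneous $\Lambda$-regular sequence $f_1,\ldots,f_c\in B$. Put $\Lambda^{(j)}=\Lambda/(f_1,\ldots,f_j)\Lambda$ and take the $j$-th dual with respect to $\deg f_j$. Then
$$\Delta_{\Lambda^{(c)}}\Or_{\Lambda^{(c)}}=\prod_{j=1}^c\left(\frac{\zeta_{f_j,\Lambda^{(j-1)}}}{(1-t)^n}\right)^\ast.$$
When $\Lambda$ is a polynomial ring, this is the theorem of \cite{EG2}.

\section{Arbitrary smoothings} \label{AS}

We now prove Theorem~\ref{res}. We write $\doteq$ for equality up to a unit of $\CC[t^{\pm1}]$. Let $b_\alpha^0$ and $b_\alpha^1$ be the sums of the even and of the odd Betti numbers of $Z_\alpha$. Put
$$\nu_\alpha^+(t)=\prod_{w>0}(1-t^w),\qquad\nu_\alpha^-(t)=\prod_{w<0}(1-t^{-w}),$$
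where $w$ runs over the weights of a fibre of $N_\alpha$, with multiplicities.

\addvspace{3mm}

\noindent{\em Proof of Theorem~\ref{res}.} (a) We first apply the Morse-theoretic argument of Atiyah and Bott (see \cite{HL} for its use in $K$-theory). Embed $Z$ equivariantly as a closed subvariety of $\CC^N\times\PP^{N'}$, with positive weights on $\CC^N$. The moment map is a proper Morse--Bott function on $Z$ which is bounded below. Its critical manifolds are the $Z_\alpha$, and its negative normal bundles are the parts of the $N_\alpha$ of negative weight.

Let $Z_-\subset Z_+$ be the sublevel sets just below and just above a critical value. The Thom isomorphism gives a long exact sequence
$$\cdots\to\bigoplus_\alpha K^i(Z_\alpha)\to K^i(Z_+)\to K^i(Z_-)\to\cdots,$$
where the sum is over the components at this level. Here $K^i(Z_\alpha)$ is free of rank $b_\alpha^i$. The first map, followed by restriction to $Z_\alpha$, is multiplication by the Euler class of the negative normal bundle. Up to a unit this class is $\nu_\alpha^-$ plus a nilpotent element. Hence the first map is injective for both values of $i$, and the sequence breaks up into short exact sequences.

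By induction, $K^i(Z)$ is free of rank $\sum_\alpha b_\alpha^i$. Moreover, the restriction map $\rho^i:K^i(Z)\to\bigoplus_\alpha K^i(Z_\alpha)$ is block triangular in suitable bases, and
$$\det\rho^i\doteq\prod_\alpha(\nu_\alpha^-)^{b_\alpha^i}.$$

(b) The class $\lambda_{-1}N_\alpha^\vee$ is, up to a unit, $\nu_\alpha^+\nu_\alpha^-$ plus a nilpotent element. By Poincar\'{e} duality on $Z_\alpha$, the $\alpha$-th summand of $p$ is a form on $K^i(Z_\alpha)$ with determinant $\doteq((1-t^d)/\nu_\alpha^+\nu_\alpha^-)^{b_\alpha^i}$. Pulling back by $\rho^i$ multiplies the determinant by $\det\rho^i(t)\det\rho^i(t^{-1})\doteq(\det\rho^i)^2$. Thus $\det P^i\neq0$. As $\chi(Z)=\sum_\alpha\chi(Z_\alpha)$, we obtain
$$\Delta_Z=(1-t^d)^{\chi(Z)}\prod_\alpha(\nu_\alpha^-/\nu_\alpha^+)^{\chi(Z_\alpha)}.$$

(c) Since $\pi$ is proper, $\lambda\cdot z$ has a limit as $\lambda\to0$ for every $z\in Z$. It has a limit as $\lambda\to\infty$ if and only if $z\in\pi^{-1}(x)$. By \cite{BB}, the points with a limit in $Z_\alpha$ form, in either case, an equivariant bundle of affine spaces over $Z_\alpha$. The weights on its fibres are the positive, respectively the negative, weights of $N_\alpha$. For a representation $V$ whose weights $w$ all have the same sign, the decomposition into coordinate tori gives $\Or_V=\prod_w(1-t^{|w|})$. Therefore
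$$\Or_Z=\prod_\alpha(\nu_\alpha^+)^{\chi(Z_\alpha)},\qquad\Or_{\pi^{-1}(x)}=\prod_\alpha(\nu_\alpha^-)^{\chi(Z_\alpha)}.$$
Now $Z$ is the disjoint union of $\pi^{-1}(x)$, $X'$, and $Y\setminus X$. With (b) and (\ref{basic}) this yields
$$\Delta_Z\Or_{X'}=\frac{(1-t^d)^{\chi(Z)}}{\Or_{Y\setminus X}}=\left(\frac{\zeta_f}{(1-t)^{\chi(Z)}}\right)^\ast,$$
as required. \hfill$\Box$

\section{The converse of Ebeling's theorem} \label{CO}

In this section and the next, $f$ is a smoothing of a normal surface singularity. Then $B$ is a normal Cohen--Macaulay domain of dimension $3$, and $Y\setminus\{x\}$ is smooth. Let $Y^m$ be the fixed point set of $\mu_m$, and let $S^m\subset S$ be the image of $Y^m\setminus\{x\}$. Put $S_k=Y_k/\CC^\ast$ and $\chi_k=\chi(S_k)$, so that $\chi(S^m)=\sum_{m|k}\chi_k$. We call $k$ an {\em isotropy order} if $S_k\neq\emptyset$.

\begin{lemma} \label{pole}
Let $N$ be a finitely generated graded $B$-module and $\xi$ a primitive $m$-th root of unity. The order of the pole of $p_N$ at $\xi$ is at most $\dim(Y^m\cap\mathrm{Supp}\,N)$.
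\end{lemma}

\noindent{\em Proof.} We use induction on $\dim N$. By a prime filtration we may assume that $N=B/\mathfrak p$. If $\mathrm{Supp}\,N\subset Y^m$, the assertion is the usual bound by $\dim N$. Otherwise there is a homogeneous $u\notin\mathfrak p$ whose degree $a$ is not divisible by $m$, and $p_N=p_{N/uN}/(1-t^a)$. \hfill$\Box$

\addvspace{3mm}

We write $\delta(N)=\lim_{t\to1}(1-t)^{\dim N}p_N(t)$. This positive rational number is the sum of the corresponding numbers for the top-dimensional components of the support, counted with multiplicities. For the closure of an orbit with isotropy group $\mu_k$ it equals $1/k$.

\begin{lemma} \label{poly}
Let $z_1,z_2\in B$ be a homogeneous regular sequence and put $C=B/(z_1,z_2)$. Suppose that $p_C=1/(1-t^q)$ and that all isotropy orders on $\Spec C\setminus\{x\}$ are at most $q$. Then $B$ is a polynomial ring.
\end{lemma}

\noindent{\em Proof.} Since $\delta(C)=1/q$, the curve $\Spec C$ has a single component, and its multiplicity is one. As $C$ is Cohen--Macaulay, it is a domain. For $0\neq z_3\in C_q$, the subring $\CC[z_3]$ has the same Poincar\'{e} series as $C$. So $C=\CC[z_3]$, and $B$ is generated by three elements. \hfill$\Box$

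\addvspace{3mm}

\noindent{\em Proof of Theorem~\ref{conv}.} One direction is Ebeling's theorem. For the other, assume the relation. By (\ref{basic}) it means that
\begin{equation}\label{prod}
p_B(t)=\prod_k(1-t^k)^{-\chi_k}.
\end{equation}
So $\chi(S^m)$ is the order of the pole of $p_B$ at a primitive $m$-th root of unity. By Lemma~\ref{pole}, {\em if $S^m$ is finite, then it has at most one point.}

For $m=1$ we get $\chi(S)=3$. The surface $S$ has quotient singularities, and $H^1(S,\mathcal O_S)=0$ because $B$ is Cohen--Macaulay. Hence $b_1(S)=b_3(S)=0$ and $b_2(S)=1$. Thus all curves on $S$ are numerically proportional, and any two of them meet. Since $Y^m\setminus\{x\}$ is smooth, $S^m$ contains at most one curve if $m>1$.

\addvspace{2mm}

(a) Suppose first that $S^m$ is finite for all $m>1$. Then the orders of the exceptional orbits are pairwise coprime, and $\chi_1=\dim B_1\geq0$. So
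$$p_B=\frac1{(1-t^{q_1})(1-t^{q_2})(1-t^{q_3})},\qquad q_1\leq q_2\leq q_3,$$
where $q_3$ is the largest isotropy order. This series shows that we can choose $0\neq z_1\in B_{q_1}$ and $z_2\in B_{q_2}\setminus z_1B$. Write the divisor of $z_i$ on $S$ as $G+C_i$, where $G$, $C_1$, $C_2$ are effective and $C_1$, $C_2$ have no common component.

Let $H$ be the class of $\mathcal O_S(1)$. Then $H^2=\delta(B)=1/q_1q_2q_3$, and $G$ is numerically equivalent to $cH$ for some $c\geq0$. Since $z_1$ does not divide $z_2$ and $B$ is normal, $C_1\neq0$. So $c<q_1\leq q_2$, and $C_2\neq0$. The curves $C_1$ and $C_2$ meet, and their local intersection number at a common point in $S_k$ is at least $1/k$. Therefore
$$\frac{(q_1-c)(q_2-c)}{q_1q_2q_3}=C_1\cdot C_2\geq\frac1{q_3}.$$
This forces $c=0$. Hence $z_1,z_2$ is a regular sequence, and Lemma~\ref{poly} applies.

\addvspace{2mm}

(b) Now let $D_1,\ldots,D_s$, $s\geq1$, be the curves on $S$ whose generic isotropy orders $e_1,\ldots,e_s$ exceed $1$. By the above, the $e_j$ are pairwise coprime. Let $I_j\subset B$ be the prime ideal of $D_j$, and let $\xi$ be a primitive $m$-th root of unity, where $m>1$ divides $e_j$.

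Choose a homogeneous $u\in I_j$, of degree $a$, which generates the maximal ideal of the discrete valuation ring $B_{I_j}$. The group $\mu_{(a,m)}$ fixes $u$ and the residue field, so it acts trivially on $B$. Hence $(a,m)=1$. We have
$$(1-t^a)p_B=p_{B/I_j}+p_{I_j/uB}.$$
The first summand is a series in $t^m$. The second has at most a simple pole at $\xi$, by Lemma~\ref{pole}. Consequently
\begin{equation}\label{lead}
\lim_{t\to\xi}(1-t/\xi)^2p_B(t)=\frac{\delta(B/I_j)}{1-\xi^a}.
\end{equation}
In particular $\chi(S^m)=2$. Both $S^{e_j}$ and the larger set $S^m$ consist of $D_j$ and finitely many points, so they are equal. It follows that every isotropy order is either divisible by $e_j$ or prime to $e_j$.

Put $e=e_1$ and $I=I_1$, and take $m=e$. Comparing (\ref{prod}) and (\ref{lead}) gives
$$\delta(B/I)=\eta\prod_{e|k}k^{-\chi_k},\qquad\eta:=(1-\xi^a)\prod_{e\nmid k}(1-\xi^k)^{-\chi_k}.$$
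The factors $1-\xi^a$ and $1-\xi^k$ occurring in $\eta$ are Galois conjugate, and their exponents add up to $1-\chi(S)+\chi(S^e)=0$. So $\eta$ has norm $1$. It is also a positive rational number, whence $\eta=1$. We obtain
$$w:=\frac{\delta(B/I)}{\delta(B)}=\prod_{e\nmid k}k^{\chi_k}.$$
Write each isotropy order as $k=k'\prod_{e_j|k}e_j$. Then
$$w=\prod_{j\geq2}e_j^{\chi(S^{e_j})-\chi(S^{ee_j})}\prod_{e\nmid k}(k')^{\chi_k}.$$
The exponents of the $e_j$ are positive, because $S^{ee_j}$ is finite. If $k'>1$, then $S_k$ is finite and non-empty, so $\chi_k>0$. Hence $w$ is a positive integer which is divisible by every isotropy order $k$ with $e\nmid k$.

Since $\sum_{e\nmid k}\chi_k=1$, there is a smallest $q_1$ with $e\nmid q_1$ and $\chi_{q_1}\neq0$. We have just seen that $q_1\leq w$. By (\ref{prod}), $\dim B_{q_1}=\chi_{q_1}\neq0$. A non-zero element $z_1\in B_{q_1}$ vanishes on $Y^e$, so
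$$q_1\delta(B)=\delta(B/z_1B)\geq\delta(B/I)=w\,\delta(B)\geq q_1\delta(B).$$
As $B/z_1B$ is unmixed, we conclude that $I=z_1B$.

Thus $p_{B/I}=(1-t^{q_1})p_B$. This is a series in $t^e$, so all factors $1-t^k$ with $e\nmid k$ must cancel, and
$$p_{B/I}=\prod_{e|k}(1-t^k)^{-\chi_k}.$$
Here $\chi_e=\dim(B/I)_e\geq0$, the sets $S_k$ for the other multiples $k$ of $e$ are finite, and $\sum_{e|k}\chi_k=2$. Therefore $p_{B/I}=1/(1-t^{q_2})(1-t^{q_3})$, where $q_2\leq q_3$ and $q_3$ bounds the isotropy orders on $D_1$. Choose $z_2\in B_{q_2}\setminus I$ and apply Lemma~\ref{poly}. \hfill$\Box$

\section{Gorenstein surface singularities} \label{GO}

Let $L_m=\chi(F\cap Y^m)$, $m|d$, be the Lefschetz number of $h^{d/m}$. These numbers determine $\zeta_f$ and hence $\phi_f$. We recover them from the values of $p_A$ at roots of unity. The way in which isolated orbifold points contribute to a Poincar\'{e} series is well known, see e.g.\ \cite{BRZ}. The difficulty is that these contributions can cancel.

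\addvspace{3mm}

\noindent{\em Proof of Theorem~\ref{gor}.} For $m=1$ we use the formula of Laufer and Steenbrink for smoothings of Gorenstein surface singularities \cite{St}:
\begin{equation}\label{laufer}
L_1=\chi(F)=12p_g+K^2+\chi(E).
\end{equation}
Here $K$ and $E$ are the canonical cycle and the exceptional set of a good resolution of $X$, so $K^2+\chi(E)$ is given by the orbit invariants. The geometric genus is $p_g=\sum_{k\leq R}\dim A_k$.

Let $m>1$ divide $d$ and put $\xi=\exp(2\pi\sqrt{-1}/m)$. By (a), $X\cap Y^k=\{x\}$ for every divisor $k>1$ of $d$. So $\dim Y^k\leq1$ and $F\cap Y^k$ is finite. The weights $a_y,b_y\in\ZZ/m$ of the cotangent space of $F$ at a point $y\in F\cap Y^m$ are therefore units. A generator of $\omega_B\cong B(R-d)$, divided by $df$, is a nowhere vanishing $2$-form on $F$ of weight $-R$. Hence $a_y+b_y\equiv-R\bmod m$. We claim that
\begin{equation}\label{lef}
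p_A(\xi)=\sum_{y\in F\cap Y^m}\frac1{(1-\xi^{a_y})(1-\xi^{b_y})}.
\end{equation}
This is the case $N=B$ of the identity
$$\lim_{t\to\xi}(1-t^d)p_N(t)=\sum_y\frac{\sum_i(-1)^i\,\mathrm{tr}\bigl(\xi\,|\,\mathrm{Tor}_i^{\mathcal O(F)}(N/(f-1)N,\CC_y)\bigr)}{(1-\xi^{a_y})(1-\xi^{b_y})},$$
where $\xi$ acts in degree $k$ by $\xi^k$. Both sides are additive in $N$ and are multiplied by $\xi$ under $N\mapsto N(-1)$. The induction in Lemma~\ref{pole} thus reduces the identity to the coordinate rings of the vertex and of the closures of orbits in $Y^m$. For the vertex both sides vanish. For an orbit with isotropy group $\mu_k$ both sides equal $d/k$, the right-hand side by the Koszul complex. This proves (\ref{lef}).

Suppose that $m|R$. Then each term of (\ref{lef}) is Galois conjugate to $|1-\xi|^{-2}$. The trace of this number is obtained by M\"{o}bius inversion from $\sum_{a=1}^{m-1}|1-\xi^a|^{-2}=(m^2-1)/12$. We get
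\begin{equation}\label{sympl}
L_m=\frac{12\,\mathrm{Tr}_{\QQ(\xi)/\QQ}\,p_A(\xi)}{m^2\prod_{p|m}(1-p^{-2})},
\end{equation}
where $p$ runs over the prime divisors of $m$. This is the argument of S.~Mukai \cite{Mu} for symplectic automorphisms of $K3$ surfaces.

Suppose that $m\nmid R$. By (b) there is a prime $p$ which divides $m$ but not $R$. For a unit $a\in\ZZ/m$ define $a'$ by $0<a'<p$ and $-Ra'\equiv a\bmod p$, and put
$$c_a=\frac{1+\xi^a}{2(1-\xi^a)},\qquad u_a=a'-\frac p2.$$
Then $c_{-a}=-c_a$ and $u_{-a}=-u_a$. Since $a_y'+b_y'\equiv1\bmod p$, we have $a_y'+b_y'=p+1$ and so $u_{a_y}+u_{b_y}=1$. Equation (\ref{lef}) becomes
$$(1-\xi^{-R})p_A(\xi)=\sum_y(c_{a_y}+c_{b_y}).$$
By the theorem of Chowla and Okada \cite{Ok}, the numbers $\cot(\pi a/m)$ with $0<a<m/2$ and $(a,m)=1$ are linearly independent over $\QQ$. The same then holds for the $c_a$. Summing over these $a$, we conclude that there are unique integers $n_a$ satisfying the first of the following equations, and that they also satisfy the second:
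\begin{equation}\label{nonsympl}
(1-\xi^{-R})p_A(\xi)=\sum_an_ac_a,\qquad L_m=\sum_an_au_a.
\end{equation}
The last assertion of the theorem is shown by Examples~4 and~5. \hfill$\Box$

\section{Examples} \label{EX}

\noindent{\bf Example 1} Let $Y=\{z_1z_4+z_2z_3=0\}$, with weights $q_1,\ldots,q_4$ and equation of degree $d_1$. Let $f$ be of degree $d_2$ and define an isolated singularity. For $M=B\oplus(z_1,z_2)$ the algebra $\Lambda=\End_B(M)$ has finite global dimension \cite{VdB}, and $n=2$. The decomposition into torus orbits gives $\Or_Y=\prod_i(1-t^{q_i})$. By Proposition~\ref{euler},
$$\Delta_{\Lambda/f\Lambda}(t)=\frac{(1-t^{d_2})^2}{\prod_i(1-t^{q_i})}=p_A(t)\,\frac{1-t^{d_2}}{1-t^{d_1}}.$$
So (\ref{surf}) is \cite[Theorem~3]{E}. Both correction factors of that theorem come from a $2\times2$ determinant.

\addvspace{3mm}

\noindent{\bf Example 2} Let $G\subset GL(N,\CC)$ be finite, $B=\CC[z]^G$, and $\Lambda=\CC[z]\rtimes G$. The matrix $P_\Lambda$ describes multiplication by the class function $\gamma\mapsto\det(1-t\gamma)^{-1}$ in the basis of irreducible characters. Hence
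$$\Delta_{\Lambda/f\Lambda}(t)=\prod_{[\gamma]}\frac{1-t^d}{\det(1-t\gamma)},$$
where the product is over the $n$ conjugacy classes of $G$. For instance, let $G=\mu_7$ act on $\CC^3$ with weights $1,4,2$, and let $f=z_1^3z_2+z_2^3z_3+z_3^3z_1$. Then $X$ is the triangle singularity with orbit invariants $0;7,7,7$. It has embedding dimension $12$ and is not a complete intersection. We find $\Delta_{\Lambda/f\Lambda}\psi_A=(1-t^4)^7/(1-t)$, and Theorem~\ref{alg} gives $\phi_f=(1-t^4)/(1-t)$.

\addvspace{3mm}

\noindent{\bf Example 3} Let $Y$ be the cone over a smooth quartic surface $S\subset\PP^3$, and let $f$ be a general linear form. Let $M$ be any module as in (\ref{surf}), but with no condition on the global dimension of $\Lambda=\End_B(M)$. By (\ref{basic}), formula (\ref{surf}) is equivalent to $\Delta_\Lambda=(1-t)^{-24}$.

Let $T$ be the unipotent operator of multiplication by $\mathrm{ch}\,\mathcal O_S(1)$ on the algebraic part of $H^\ast(S,\QQ)$, which has dimension at most $22$. By Serre vanishing and the Riemann--Roch theorem, $P_\Lambda=Q+U(1-tT)^{-1}V$, where $U$ and $V$ are constant matrices and $Q$ is a matrix of Laurent polynomials. So
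$$\det(1-tT)\det P_\Lambda=\det\begin{pmatrix}Q&U\\-V&1-tT\end{pmatrix}$$
is a Laurent polynomial, and the pole of $\det P_\Lambda$ at $t=1$ has order at most $22$. Thus (\ref{surf}) fails for every such $M$, whereas Theorem~\ref{res} applies.

\addvspace{3mm}

\noindent{\bf Example 4} We take double covers of H.~Pinkham's two smoothings of the cone over the rational normal quartic \cite{P}. Let $C$ and $D$ be smooth transversal curves on a surface $S$, and let $L$ be a divisor, with the following classes:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$S$ & $C$ & $D$ & $L$ & $\chi(D\setminus C)$ & $\phi_f(t)$\\
\hline
$\PP^2$ & $2$ & $4$ & $-1$ & $-12$ & $(1+t)^{13}$\\
$\PP^1\times\PP^1$ & $(1,2)$ & $(3,2)$ & $(-1,0)$ & $-10$ & $(1-t)(1+t)^{12}$\\
\hline
\end{tabular}
\end{center}
In both cases $C\cong\PP^1$, $C\sim2L+D$, $L\cdot C=-2$, and $D\cap C$ consists of eight points $y_1,\ldots,y_8$. By Bertini's theorem any eight distinct points of a conic are cut out by a smooth quartic. So we may use the same eight points of $\PP^1$ in both cases.

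Put $B_k=H^0(S,kL+\lfloor k/2\rfloor D)$ and let $f\in B_2$ be the equation of $C$. The groups $H^1(S,kL+\lfloor k/2\rfloor D)$ vanish for all $k\in\ZZ$. Hence in both cases
$$A=\bigoplus_{k\geq0}H^0\bigl(\PP^1,kK_{\PP^1}+\lfloor k/2\rfloor(y_1+\cdots+y_8)\bigr).$$
This is a Fuchsian singularity. It is Gorenstein with $R=1$ and $\alpha_1=\cdots=\alpha_8=2$. The fibre $F$ is the double cover of $S\setminus C$ branched along $D\setminus C$, and $h$ is the covering involution. So $F$ is smooth, $L_1=14$, and $L_2=\chi(D\setminus C)$, which gives the last column of the table. Thus a single Gorenstein singularity has two smoothings of degree $2$ with different characteristic polynomials. Condition (b) of Theorem~\ref{gor} holds, but (a) does not.

\addvspace{3mm}

\noindent{\bf Example 5} Let $\tilde B=\CC[z_1,\ldots,z_4]/(\sum z_j^{12})$ and $f=\sum\kappa_jz_j^{16}$ with general coefficients $\kappa_j$. With $i=\sqrt{-1}$, let $\gamma$ be one of the matrices
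$$\gamma_1=\mathrm{diag}(1,-1,i,-i),\qquad\gamma_2=\mathrm{diag}(1,1,i,i).$$
Put $\tau=\exp(2\pi i/16)\gamma$, and let $B=\tilde B^\tau$, with all degrees divided by $4$. Since $\tau^8=-I$, the group generated by $\tau$ acts freely outside the origin. The generating $2$-form of $\tilde B/f\tilde B$ has degree $-24$ and $\det\gamma=-1$, so this form is $\tau$-invariant. Hence $f$ is a smoothing of a normal Gorenstein singularity, with $d=4$ and $R=6$.

The isotropy groups on $Y\setminus\{x\}$ are isomorphic to those of $\langle\gamma\rangle$ on the Fermat surface $\Proj\tilde B$. The involution $\gamma_1^2=\gamma_2^2$ has $24$ fixed points on this surface, and $f$ vanishes at none of them. So $X$ has no exceptional orbits, and its orbit invariants are the same in both cases. All $24$ points are fixed by $\gamma_2$ and none by $\gamma_1$. Thus $L_4=0$ for $\gamma_1$ and $L_4=24$ for $\gamma_2$.

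On the other hand, the graded traces of $\gamma_1$ and $\gamma_2$ on $\tilde B$ are
$$\frac{1-s^{12}}{1-s^4}\quad\mbox{and}\quad\frac{1-s^{12}}{(1-s)^2(1-is)^2}=\frac{1-s^{12}}{1-s^4}\left(1+\frac{2i}{1-s}-\frac{2i}{1-is}\right).$$
They agree in all degrees divisible by $4$. The same holds for $\gamma_1^3$ and $\gamma_2^3$, by complex conjugation, and trivially for the even powers. Averaging over the group shows that the two singularities have the same Poincar\'{e} series. Here condition (a) of Theorem~\ref{gor} holds, but (b) does not.

\end{document}
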